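# A One-Sided Analysis of the Phase Retrieval Landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much probability is needed to see that least-squares phase retrieval has a benign landscape? Sun, Qu and Wright proved that $m\ge Cn\log^3 n$ complex Gaussian measurements divide $\mathbb C^n$ into explicit regions of negative curvature, large gradient and restricted strong convexity. We give a short, self-contained proof of their theorem, with the same regions, constants and order of failure probability. All three bounds follow from one inequality for quartic forms in two complex variables, and that inequality takes one scalar Chernoff bound and one net. No random matrix is estimated. The proof needs only $m\ge Cn\log^2 n$. An optional appendix lowers this to $Cn\log n$, which is the best possible order for the statement.

## 1 Introduction

### 1.1 The Problem and Its Landscape Theorem

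Fix a nonzero signal $x\in\mathbb C^n$. Let $a_1,\dots,a_m$ be independent copies of $a=(X+\mathrm iY)/\sqrt2$, where $X,Y\sim\mathcal N(0,I_n)$ are independent. To recover $x$ from the magnitudes $|a_k^*x|$, one minimizes

$$
f(z)=\frac1{2m}\sum_{k=1}^m\big(|a_k^*z|^2-|a_k^*x|^2\big)^2 ,
$$

which vanishes on the circle $\mathcal X=\{xe^{\mathrm i\phi}:\phi\in\mathbb R\}$.

The main theorem of Sun, Qu and Wright [SQW, Theorem 2.2] says that, with high probability, $f$ has no other local minimizers. It also gives a numerical bound on the gradient or the curvature at every point of $\mathbb C^n$, and their running-time analysis of a trust-region method rests on these bounds. We reprove the geometric theorem in full. We do not revisit the algorithm.

### 1.2 A One-Sided Analysis

The expectation of $f$ is easy to analyze, but $f$ is not uniformly close to it. At $z=a_1/\|a_1\|$, the first term alone has size about $n^2/m$.

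However, each assertion of the theorem concerns a derivative inside a plane through $x$. If $x,g$ is an orthonormal basis of that plane, the derivative is the sample mean of a quartic form $P$ in $v=a^*x$ and $w=a^*g$, and it has to be bounded on one side only. The choice of $g$ can make some $|w|$ as large as $\sqrt n$, but it has no effect on $v$. We show that the sample mean of $P$ cannot fall much below $\mathbb EP$, provided that

$$
P\ \gtrsim\ -|v|^2\big(|v|^2+|w|^2\big).
$$

The two curvature assertions visibly have this form. So does the gradient assertion, if we differentiate along $g+x$ or $g-x$. What remains is calculus on the polynomial $(s^2+t^2-1)^2+t^2$.

### 1.3 Prior Work and Connections

**Earlier proofs.** The proof in [SQW] uses two operator-norm estimates (Lemma 6.3) and two uniform fourth-moment bounds (Lemma 6.4). It splits the gradient region in two. One part needs a further concentration argument with two truncations (Proposition 2.6), and a numerical case analysis shows that the parts cover the region (Proposition 2.7). Cai, Huang, Li and Wang [CHLW] ruled out spurious minimizers with $m\ge Cn\log n$. They work in the real case, with smooth cutoffs and a different partition.

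The simplest earlier argument known to us is McRae's [M, Theorem 1]. He shows deterministically that every second-order critical point is a global minimizer, given two estimates: an operator-norm bound for $\frac1m\sum_k|a_k^*x|^2a_ka_k^*$, and a uniform lower isometry bound. Both hold for $m\ge Cn\log n$, and his method extends to overparametrized problems. That theorem does not give the three regional bounds. Our proof uses one probabilistic estimate in place of two, proves it from scratch, and gives those bounds.

**Borrowed ideas.** The use of lower tails to get around heavy tails in this problem goes back to Candès, Li and Soltanolkotabi [CLS] and to [SQW]. So does completing a square near $\mathcal X$. The proof of [SQW, Proposition 2.6] already truncates $|a^*x|$ at order $\sqrt{\log m}$, and notes that terms with large $|a^*z|$ have a favorable sign. Our Chernoff computation is the usual proof of Bernstein's inequality, and the net arguments are standard [V]. The example in Appendix A adapts the largest-measurement construction of Liu, Wang and Wu [LWW]. What we add is the single class of forms in Lemma 2.2, and the test directions $g\pm x$, which bring the whole gradient region into that class.

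### 1.4 Notation and Organization

Write $\widehat{\mathbb E}\,\varphi=\frac1m\sum_k\varphi(a_k)$ for a sample mean. The symbol $\mathbb E$ averages over the Gaussian vectors with all other vectors held fixed. Let $\phi(z)$ be any minimizer of $\|z-xe^{\mathrm i\phi}\|$, and put $h(z)=z-xe^{\mathrm i\phi(z)}$.

As in [SQW], $\nabla_zf$ is the Wirtinger gradient. We write $H_z(d)$ for the quadratic form of the Wirtinger Hessian $\nabla^2f(z)$ at the vector $[d;\bar d]$. With $u=a^*z$, $v=a^*x$ and $q=a^*d$,

$$
\Re\big(d^*\nabla_zf(z)\big)=\tfrac12\,\partial_\tau f(z+\tau d)\big|_{\tau=0}
=\widehat{\mathbb E}\big[(|u|^2-|v|^2)\,\Re(\bar uq)\big],\tag{1.1}
$$

$$
H_z(d)=\partial_\tau^2 f(z+\tau d)\big|_{\tau=0}
=\widehat{\mathbb E}\big[2(|u|^2-|v|^2)|q|^2+4\big(\Re(\bar uq)\big)^2\big].\tag{1.2}
$$

We assume $n\ge2$. (For $n=1$ we have $f=\frac12\widehat{\mathbb E}|a|^4\cdot\mathbb Ef$, so Chebyshev's inequality and the population bounds below, with $t=0$, suffice.)

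Section 2 states the theorem and reduces it to one lemma and three propositions. Section 3 discusses the sample size. Section 4 proves the lemma and the propositions.

## 2 Geometry of the Objective

### 2.1 The Population Landscape on a Plane

All the assertions below are unchanged when $x$ and $z$ are scaled together, or when $z$ and the direction $d$ are multiplied by the same phase. Outside the statement of Theorem 2.1, we therefore take $\|x\|=1$ and $\phi(z)=0$.

Let $\mathcal G=\{g:\|g\|=1,\ x^*g=0\}$. Then

$$
z=sx+tg,\qquad s,t\ge0,\quad g\in\mathcal G,\qquad r:=\|z\|=\sqrt{s^2+t^2}.
$$

The variables $v=a^*x$ and $w=a^*g$ are independent standard complex Gaussians. Thus $|v|^2$ and $|w|^2$ are exponential with mean one, and

$$
\rho:=|v|^2+|w|^2
$$

has density $\rho e^{-\rho}$. Note that $u=sv+tw$ satisfies $|u|^2\le r^2\rho$.

Since $\mathbb E|u|^4=2r^4$, $\mathbb E|v|^4=2$ and $\mathbb E|u|^2|v|^2=2s^2+t^2$, we have, for all real $s,t$,

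$$
F(s,t):=\mathbb Ef(sx+tg)=(s^2+t^2-1)^2+t^2 .\tag{2.1}
$$

Expected derivatives of $f$ within this plane are the corresponding derivatives of $F$.

### 2.2 The Landscape with Finitely Many Samples

The regions of [SQW] are

$$
\begin{aligned}
\mathcal R_1&=\Big\{z:\ \mathbb E H_z\big(xe^{\mathrm i\phi(z)}\big)\le-\tfrac1{100}\|x\|^2\|z\|^2-\tfrac1{50}\|x\|^4\Big\},\\
\mathcal R_3&=\big\{z:\ \|h(z)\|\le\|x\|/\sqrt7\big\},\qquad\qquad
\mathcal R_2=(\mathcal R_1\cup\mathcal R_3)^c .
\end{aligned}
$$

**Theorem 2.1** ([SQW, Theorem 2.2], with $\log^2n$ in place of $\log^3n$). *There are absolute constants $C,c>0$ such that, if $m\ge Cn\log^2n$, the following all hold with probability at least $1-c/m$.*

1. *For $z\in\mathcal R_1$, we have $\|x\|^{-2}H_z(xe^{\mathrm i\phi(z)})\le-\frac1{100}\|x\|^2$.*
2. *For $z\in\mathcal R_2$, we have $\|\nabla_zf(z)\|\ge\frac1{1000}\|x\|^2\|z\|$.*
3. *For $z\in\mathcal R_3$, we have $H_z(d)\ge\frac14\|x\|^2$. Here $d=h(z)/\|h(z)\|$ if $z\notin\mathcal X$, and $d$ is any unit vector with $\Im(d^*z)=0$ if $z\in\mathcal X$.*
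4. *The local minimizers of $f$ are exactly the points of $\mathcal X$, and they are global minimizers.*

**Proof.** Parts 1–3 follow from Lemma 2.2 and Propositions 2.3–2.5 below.

For part 4, the points of $\mathcal X$ are global minimizers because $f\ge0$ vanishes there. Parts 1 and 2 exclude local minimizers from $\mathcal R_1\cup\mathcal R_2$. For $z\in\mathcal R_3\setminus\mathcal X$, put $d=h(z)/\|h(z)\|$. The function $\tau\mapsto f(x+\tau d)$ has derivative zero at $0$. By Proposition 2.4, its second derivative is at least $1/4$ on $[0,\|h(z)\|]$. Its derivative at $\|h(z)\|$ is therefore positive, so $z$ is not critical. ∎

### 2.3 Key Steps

A *quartic form* is a real homogeneous polynomial of degree four in the real and imaginary parts of $(v,w)\in\mathbb C^2$. For $K>0$, call a quartic form $P$ *$K$-admissible* if

$$
-K|v|^2\rho\ \le\ P(v,w)\ \le\ K\rho^2\qquad\text{for all }(v,w)\in\mathbb C^2 .
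$$

**Lemma 2.2 (One-Sided Comparison).** *Let $\delta\in(0,1)$ and $m\ge C(\delta)\,n\log^2n$. With probability at least $1-3/m$,*

$$
\widehat{\mathbb E}\,P(a^*x,a^*g)\ \ge\ \mathbb EP-\delta K\tag{2.2}
$$

*holds simultaneously for all $K>0$, all $K$-admissible $P$ and all $g\in\mathcal G$.*

The rest is deterministic. The next three propositions assume only that (2.2) holds with $\delta=1/600$.

**Proposition 2.3 (Negative Curvature).** *If $z\in\mathcal R_1$, then $H_z(x)\le-1/100$.*

**Proposition 2.4 (Restricted Strong Convexity).** *If $\|d\|=1$, $x^*d$ is real and $0\le\tau\le1/\sqrt7$, then $H_{x+\tau d}(d)\ge1/4$.*

**Proposition 2.5 (Large Gradient).** *If $z\in\mathcal R_2$, then $\|\nabla_zf(z)\|\ge r^3/36\ge r/144$.*

## 3 Discussion

**Sample complexity.** The number of measurements enters only through Lemma 2.2. One more estimate, which is not needed for Theorem 2.1, gives the sharp order.

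**Proposition 3.1.** *Theorem 2.1 remains true for $m\ge Cn\log n$. If $n\to\infty$ with $n\le m\le\frac1{50}n\log n$, then its part 1 fails with probability tending to one.*

The proof is in Appendix A. The second assertion concerns the curvature bound on $\mathcal R_1$. It does not decide whether spurious local minimizers exist when $m$ is a large multiple of $n$.

## 4 Proofs of Technical Results

### 4.1 Proof of Lemma 2.2

By scaling, take $K=1$, so that $|P|\le\rho^2$. By enlarging $C(\delta)$, we may assume that $m$ and $m/(n\log^2m)$ exceed any prescribed constant depending on $\delta$.

**A fixed pair $(P,g)$.** Put

$$
Z=P(v,w)\,\mathbf 1\{|v|^2\le2\log m\},\qquad
M=\tfrac12\mathbb E\big[\rho^4e^{\rho/2}\big]=3840,\qquad
\lambda=\frac{\delta}{4M\log m}.
$$

Admissibility gives $-\lambda Z\le2\lambda\rho\log m\le\rho/2$. Since $e^y\le1+y+\frac12y^2e^{\max(y,0)}$,

$$
\mathbb Ee^{-\lambda Z}\le1-\lambda\mathbb EZ+M\lambda^2\le\exp\big(-\lambda\mathbb EZ+\lambda\delta/4\big).
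$$

Independence and Markov's inequality now give

$$
\mathbb P\big[\widehat{\mathbb E}Z\le\mathbb EZ-\delta/2\big]\le e^{-m\lambda\delta/4}=\exp\Big(-\frac{\delta^2m}{16M\log m}\Big).\tag{4.1}
$$

Also $\mathbb E\rho^4=120$ and $\mathbb P[|v|^2>2\log m]=m^{-2}$, so $|\mathbb EZ-\mathbb EP|\le11/m$ by Cauchy–Schwarz.

**All pairs.** Quartic forms make up a real vector space of dimension $35$. Give it the norm $\max_{\rho=1}|P|$, so that the $1$-admissible forms lie in its unit ball. By comparison of volumes, any subset of the unit ball of a $D$-dimensional real normed space contains an $\eta$-net of size at most $(3/\eta)^D$, for $0<\eta\le1$. Take $m^{-4}$-nets of the $1$-admissible forms and of $\mathcal G$. They give at most $(3m^4)^{2n+35}$ pairs.

Each of the following events fails with probability at most $1/m$:

- $\widehat{\mathbb E}Z\ge\mathbb EZ-\delta/2$ for all pairs in the net, by (4.1) and the largeness of $m/(n\log^2m)$.
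- $\max_k|a_k^*x|^2\le2\log m$, by a union bound.
- $\widehat{\mathbb E}\|a\|^4\le m^3$, by Markov's inequality and $\mathbb E\|a\|^4=n(n+1)\le m^2$.

Suppose all three occur. Then $\widehat{\mathbb E}P=\widehat{\mathbb E}Z\ge\mathbb EP-\delta/2-11/m$ on the net.

Forms in the unit ball have bounded coefficients, so their gradients have norm at most $L\rho^{3/2}$ for an absolute constant $L$. Moreover, $\rho\le\|a\|^2$ for every $g\in\mathcal G$. Passing from any pair $(P,g)$ to its neighbor in the net therefore changes $\widehat{\mathbb E}P$ by at most $(1+L)m^{-4}\,\widehat{\mathbb E}\|a\|^4\le(1+L)/m$. It changes $\mathbb EP$ by at most $m^{-4}\mathbb E\rho^2\le6/m$. Since $(L+18)/m\le\delta/2$, we obtain (2.2). ∎

### 4.2 Proof of Proposition 2.3

By (2.1), $\mathbb EH_z(x)=\partial_s^2F=8s^2+4r^2-4$. Hence

$$
z\in\mathcal R_1\iff 8s^2+4.01\,r^2\le3.98 .\tag{4.2}
$$

In particular $r\le1$ on $\mathcal R_1$, so $|u|^2\le\rho$. By (1.2), $-H_z(x)=\widehat{\mathbb E}P$, where

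$$
P=-2(|u|^2-|v|^2)|v|^2-4\big(\Re(\bar uv)\big)^2,\qquad |P|\le6|v|^2\rho .
$$

Thus $P$ is $6$-admissible, and

$$
H_z(x)\le\mathbb EH_z(x)+6\delta\le-\tfrac1{50}+\tfrac1{100}=-\tfrac1{100}.\qquad∎
$$

### 4.3 Proof of Proposition 2.4

Write $d=\alpha x+\beta g$, with $g\in\mathcal G$, $\alpha,\beta$ real and $\alpha^2+\beta^2=1$. Put $q=\alpha v+\beta w$ and $p=\Re(\bar vq)$. Substituting $u=v+\tau q$ in (1.2) gives $H_{x+\tau d}(d)=\widehat{\mathbb E}P$, where

$$
P=2\big(2\tau p+\tau^2|q|^2\big)|q|^2+4\big(p+\tau|q|^2\big)^2=6\big(p+\tau|q|^2\big)^2-2p^2 .
$$

Since $|q|^2\le\rho$, we have $-2|v|^2\rho\le P\le6(1+\tau)^2\rho^2\le12\rho^2$. So $P$ is $12$-admissible. By (2.1),

$$
\mathbb EP=\partial_\tau^2\big[(2\alpha\tau+\tau^2)^2+\beta^2\tau^2\big]=2+6(\alpha+2\tau)^2-12\tau^2\ge\tfrac27 .
$$

Therefore $H_{x+\tau d}(d)\ge\frac27-\frac{12}{600}>\frac14$. ∎

### 4.4 Proof of Proposition 2.5

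Since $z\notin\mathcal R_1$ and $s\le r$, (4.2) gives $r>1/2$. Let $\sigma=1$ if $r\ge1$, and $\sigma=-1$ otherwise. Take $d=g+\sigma x$ in (1.1), so that $q=w+\sigma v$ and

$$
\sqrt2\,\|\nabla_zf(z)\|\ge\widehat{\mathbb E}P,\qquad P=(|u|^2-|v|^2)\,\Re(\bar uq).
$$

We show that $P$ is $6r^3$-admissible and that $\mathbb EP\ge r^3/20$.

**Admissibility.** We always have $|\Re(\bar uq)|\le\sqrt2\,r\rho$ and $\big||u|^2-|v|^2\big|\le4r^2\rho$. Hence $P\le6r^3\rho^2$.

If $|u|\le2r|v|$, then $\big||u|^2-|v|^2\big|\le4r^2|v|^2$, and so $P\ge-6r^3|v|^2\rho$.

If $|u|>2r|v|$, then $|u|>|v|$, and $t>0$ because $u=sv+tw$. The identity $tq=u-(s-\sigma t)v$ gives

$$
t\,\Re(\bar uq)\ge|u|\big(|u|-2r|v|\big)>0 .
$$

Both factors of $P$ are then positive.

**The mean.** By (2.1),

$$
\mathbb EP=\tfrac12(\sigma\,\partial_sF+\partial_tF)=2s\,|r^2-1|+t\,(2r^2-1).
$$

- *Suppose $r^2\le2/3$.* Since $z\notin\mathcal R_1$, (4.2) gives $s>2/5$. Then $t^2<\frac23-\frac4{25}<4s^2$, so $|t-s|\le s$. Also $|2r^2-1|\le1/2$. Hence
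$$
\mathbb EP=s+(2r^2-1)(t-s)\ge s/2>1/5>r^3/20 .
$$

- *Suppose $r^2>2/3$ and $t\ge r/10$.* Then $2r^2-1\ge r^2/2$, so $\mathbb EP\ge tr^2/2\ge r^3/20$.

- *Suppose $r^2>2/3$ and $t<r/10$.* Then $s\ge s^2/r>0.99\,r$. Since $z\notin\mathcal R_3$,
$$
\tfrac17<\|z-x\|^2=(r-1)^2+2(r-s)<(r-1)^2+r/50 .
$$
This forces $|r-1|>r/5$, since otherwise $r\le5/4$ and the right side is at most $\frac1{16}+\frac1{40}<\frac17$. Hence $\mathbb EP\ge2s(r+1)|r-1|\ge r^3/5$.

Now (2.2) gives $\sqrt2\,\|\nabla_zf(z)\|\ge r^3/20-r^3/100=r^3/25$. The claim follows because $25\sqrt2<36$ and $r>1/2$. ∎

This completes the proof of Theorem 2.1.

## Appendix A: Proof of Proposition 3.1

**Sufficiency.** We prove that (2.2) holds with probability at least $1-c(\delta)/m$ when $m\ge C(\delta)n\log n$. We may assume that $m/(n\log m)$ is large. Put $\varepsilon=\delta/10$.

For a nonnegative form, the bound $-\lambda Z\le\rho/2$ in Section 4.1 holds for every $\lambda>0$. Run that proof on nonnegative forms, with $\varepsilon$ in place of $\delta$ and with $\lambda=\varepsilon/(4M)$. The factor $\log m$ disappears from (4.1). So, with probability at least $1-3/m$, we have $\widehat{\mathbb E}Q\ge\mathbb EQ-\varepsilon$ for all $g\in\mathcal G$ and all quartic forms with $0\le Q\le\rho^2$.

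If $P$ is $1$-admissible, this applies to $Q=(P+|v|^2\rho)/2$. Since $\mathbb E[|v|^2\rho]=3$, it remains to prove

$$
\widehat{\mathbb E}\big[|v|^2\rho\big]\le3+8\varepsilon\qquad\text{for all }g\in\mathcal G.\tag{A.1}
$$

Write $v_k=a_k^*x$. By Chebyshev's inequality and a union bound, with probability at least $1-c(\delta)/m$,

$$
\widehat{\mathbb E}|v|^2\le1+\varepsilon,\qquad\widehat{\mathbb E}|v|^4\le2+\varepsilon,\qquad\max_k|v_k|^2\le2\log m .
$$

Condition on such values of the $v_k$, and set $\mu=\varepsilon/(2\log m)$. For fixed $g\in\mathcal G$, the variables $|a_k^*g|^2$ are still independent exponentials, and

$$
\mathbb E\exp\big(\mu|v_k|^2|a_k^*g|^2\big)=(1-\mu|v_k|^2)^{-1}\le\exp\big((1+\varepsilon)\mu|v_k|^2\big).
$$

Hence the seminorm $N(g)=\big(\widehat{\mathbb E}[|v|^2|a^*g|^2]\big)^{1/2}$ satisfies $N(g)^2\le(1+\varepsilon)^2+\varepsilon$, except with probability $e^{-\mu\varepsilon m}$. With probability at least $1-1/m$, this holds throughout an $\varepsilon$-net of $\mathcal G$ of size at most $(3/\varepsilon)^{2n}$.

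The triangle inequality gives $\sup_{\mathcal G}N\le\max_{\rm net}N+\varepsilon\sup_{\mathcal G}N$. Therefore

$$
\sup_{\mathcal G}N^2\le\frac{(1+\varepsilon)^2+\varepsilon}{(1-\varepsilon)^2}\le1+7\varepsilon .
$$

Adding $\widehat{\mathbb E}|v|^4\le2+\varepsilon$ proves (A.1).

**Necessity.** Let $j$ maximize $|v_j|$, and let $b$ be the projection of $a_j$ onto $x^\perp$. The projections of the $a_k$ are independent of the $v_k$, so $b$ is a standard complex Gaussian vector in $x^\perp$. With probability tending to one,

$$
|v_j|^2\ge\tfrac12\log m,\qquad\|b\|^2\ge n/2,\qquad\widehat{\mathbb E}|v|^4\le3 .
$$

The point $z=b/(2\|b\|)$ lies in $\mathcal R_1$ by (4.2). For every phase $\phi$, (1.2) gives

$$
H_z(xe^{\mathrm i\phi})\ge\frac2m|a_j^*z|^2|v_j|^2-2\,\widehat{\mathbb E}|v|^4\ge\frac{n\log m}{8m}-6>0 .\qquad∎
$$
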